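\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\k{{\mathfrak k}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\s{{\mathfrak s}}
\def\vv{{\mathfrak v}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\y{{\bf y}}
\def\w{{\bf w}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}

\begin{document}

\title[The unipotent tube theorem]{A short proof of the tube theorem for
Hermitian symmetric spaces under the action of a maximal unipotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G/K$ be an irreducible Hermitian symmetric space of the non-compact type,
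with Iwasawa decomposition $G=NAK$ and rank $r$. Geatti and Iannuzzi proved that
an $N$-invariant domain in $G/K$ is Stein precisely when its base, a domain in
$\R^r$, is convex and stable under translation by an explicit cone. We derive
both implications from one identity: if $y_1,\dots,y_r$ are the natural
coordinates on $N\backslash G/K$, then $d^cy_j$ is the pull-back of a
left-invariant form on $N$. The proof needs neither smooth approximation nor the
Siegel realization, and it treats the tube and the non-tube case together.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Bochner, a tube domain $\R^r+i\Omega$ in $\C^r$ is
Stein exactly when its base $\Omega$ is convex. This note concerns the analogous
statement for an irreducible Hermitian symmetric space $G/K$ of the non-compact
type, where translations are replaced by the unipotent factor $N$ of an Iwasawa
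decomposition $G=NAK$.

Let $r$ be the rank of $G/K$. Evaluating the long positive restricted roots on
the $A$-component of a point, one obtains an $N$-invariant map
$$\y=(y_1,\dots,y_r)\colon G/K\to(\R^{>0})^r,$$
whose fibres are the $N$-orbits (see (\ref{Y})). Hence an $N$-invariant domain
has the form $D=\y^{-1}(\Omega)$, for a unique domain $\Omega$ in $(\R^{>0})^r$.
We call $\Omega$ the \emph{base} of $D$. It is also the base of the tube domain
which $D$ cuts out on an embedded product of $r$ half-planes
(Prop.\,\ref{TUBE}). Put
$$C:=(\R^{>0})^{r-1}\times\{0\}\ \text{ if $G/K$ is of tube type},\qquad
C:=(\R^{>0})^{r}\ \text{ otherwise},$$
and say that $\Omega$ is \emph{$C$-invariant} when $\Omega+C\subset\Omega$. The
following result is due to Geatti and Iannuzzi (\cite{GeIa22}, Thm.\,4.9).

\medskip\noindent
{\bf Theorem \ref{MAIN}.} {\sl An $N$-invariant domain in $G/K$ is Stein if and
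only if its base is convex and $C$-invariant.}

\medskip
Two proofs are given in \cite{GeIa22}. The first computes the Levi form of an
arbitrary smooth invariant function, block by block, in a basis built from
complex root vectors. This settles the case of smooth boundary, and the general
case is reached by means of inscribed balls and of a regularized exhaustion. The
second realizes $G/K$ as a Siegel domain and determines the projections of the
$N$-orbits from a formula of Rossi and Vergne \cite{RoVe73}, first in the tube
case and then in the non-tube case. It also shows that a Stein invariant domain
is convex in that realization. The theorem was later extended to bounded
homogeneous domains in \cite{GeIa24}. We have not examined the details of that
extension, and our comparisons refer to \cite{GeIa22}.

Here we only differentiate the $r$ functions $y_j$. The form $d^cy_j$ is the
pull-back of a left-invariant form on $N$, so the Maurer--Cartan equation gives
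the Levi form of $y_j$ in one step. It is negative semidefinite, and it is
non-zero exactly when the $j$-th coordinate does not vanish on $C$
(Prop.\,\ref{LEVI}). Both implications follow from this.

If $\Omega$ is convex and $C$-invariant, then its supporting half-spaces pull
back to sublevel sets of plurisubharmonic functions, and $D$ is pseudoconvex.
Conversely, if $D$ is Stein, we intersect it with a complex submanifold on which
$y_j$ is the only non-constant coordinate. However irregular $\partial D$ may
be, the boundary of this slice is a level set of $y_j$. So it is smooth, and
Levi's condition forces $\Omega$ to be unbounded in the $j$-th direction. These
two observations remove the approximation arguments of the first proof, and they
require none of the Siegel domain theory of the second. Besides the basic
structure of $G/K$, we quote three textbook theorems, listed in Section 2. All
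three also enter the first proof in \cite{GeIa22}; the second one avoids the
solution of the Levi problem.

Several ingredients come from earlier work. The formulas of
Proposition \ref{LEVI} are, in a different guise, the case $f=y_j$ of the
computation in \cite{GeIa22}, Prop.\,3.1. The embedded tube, its use to prove
convexity, and the idea that Levi's condition along root spaces is responsible
for the cone are also taken from there (Prop.\,4.1, Rem.\,4.4 and the proof of
Thm.\,4.9). Our slices are orbits of the elementary $j$-algebras of
Pyatetskii-Shapiro (\cite{Pya69}, Ch.\,2), and Lemma \ref{BLOCKS} belongs to his
theory. We prove all of these facts directly.

In Section 5, as a by-product, we recover the description of the $N$-invariant
plurisubharmonic functions given in \cite{GeIa22}.

\section{Preliminaries}

Let $G$ be a connected non-compact simple Lie group with finite centre, and $K$
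a maximal compact subgroup such that $G/K$ is Hermitian. Write $\g=\k\oplus\p$
for the Cartan decomposition, $\theta$ for the Cartan involution and $B$ for the
Killing form. We use the following standard facts (\cite{Hel78}, Ch.\,VIII,
\cite{Moo64}, \cite{Wol72}).

The space $G/K$ is biholomorphic to a bounded convex domain in some $\C^m$. Its
complex structure on $\p\cong T_{eK}G/K$ is $I_0=\ad Z_0|_\p$, with $Z_0$ in the
centre of $\k$. A maximal abelian subspace $\a$ of $\p$ has a basis
$A_1,\dots,A_r$, with dual basis $e_1,\dots,e_r$, such that the positive
restricted roots are
$$2e_j,\qquad e_j\pm e_l\ \ (j<l),\qquad\text{and, in the non-tube case only,}
\quad e_j.$$
Each root space $\g^{2e_j}$ is a line. It has a generator $E^j$ satisfying
$$[\theta E^j,E^j]=A_j,\qquad I_0(E^j-\theta E^j)=A_j.$$

Let $\n$ be the sum of the positive root spaces, $N=\exp\n$ and $A=\exp\a$. The
group $S=NA$, with Lie algebra $\s=\n\oplus\a$, acts simply transitively on
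$G/K$. So every tangent vector at $sK$, for $s\in S$, can be written as $s_*X$
with a unique $X\in\s$. We transfer $I_0$ and $B$ to $\s$ through the
isomorphism $\phi\colon\s\to\p$, $\phi(X)=\frac12(X-\theta X)$, setting
$$JX:=\phi^{-1}I_0\phi(X),\qquad \Vert X\Vert^2:=B(\phi(X),\phi(X)).$$
The complex structure of $G/K$, also denoted by $J$, is then
$Js_*X=s_*JX$. The normalization of $E^j$ reads $JE^j=\frac12A_j$. In
particular $J\a=\bigoplus_j\g^{2e_j}$.

We group the remaining positive root spaces according to their first index:
$$\vv_j:=\g^{e_j}\oplus\bigoplus_{l>j}\big(\g^{e_j-e_l}\oplus\g^{e_j+e_l}\big),
\qquad \n=J\a\oplus\vv_1\oplus\dots\oplus\vv_r,$$
where $\g^{e_j}=0$ in the tube case. Thus $\vv_j\neq0$, unless $j=r$ and $G/K$
is of tube type. If $\bu_1,\dots,\bu_r$ is the standard basis of $\R^r$, this
says that
\begin{equation}\label{CONE}
\text{the closed cone $\overline C$ is generated by the $\bu_j$ with
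$\vv_j\ne0$.}
\end{equation}
For $X\in\s$, we denote by $X_\n$, $X_\a$ and $X_j$ its components in $\n$, $\a$
and $\vv_j$. Let $\varepsilon_j\in\n^*$ be equal to $1$ on $E^j$ and to $0$ on
all root spaces other than $\g^{2e_j}$.

\begin{lem}\label{BLOCKS} {\bf (the blocks $\vv_j$).}
\begin{itemize}
\item[(a)] One has $[\vv_j,\vv_j]\subset\R E^j$ and $[E^j,\vv_j]=0$. Moreover,
$\varepsilon_j([X,Y])=\varepsilon_j([X_j,Y_j])$ for all $X,Y\in\n$.
\item[(b)] The space $\vv_j$ is $J$-stable.
\item[(c)] If $X\in\vv_j$, then
$[JX,X]=\frac{\Vert X\Vert^2}{\Vert E^j\Vert^2}\,E^j$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The roots occurring in $\vv_j$ have $j$-th coordinate $1$, and $2e_j$ is the
only root with $j$-th coordinate greater than $1$. This gives the first two
assertions. Now let $\alpha,\beta$ be positive roots with $\alpha+\beta=2e_j$.
As the first non-zero coordinate of a positive root is positive, the first $j-1$
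coordinates of $\alpha$ and $\beta$ vanish. As neither root equals $2e_j$, both
have $j$-th coordinate $1$. So both occur in $\vv_j$.

(b) The adjoint action of the $\mathfrak{sl}(2)$-triple
$\{A_k,E^k,-\theta E^k\}$ integrates to $SL(2,\R)$, and $-{\rm Id}$ acts as
$\sigma_k:=\Ad_{\exp\pi(E^k+\theta E^k)}$. Hence $\sigma_k$ is multiplication by
$(-1)^{\alpha(A_k)}$ on $\g^\alpha$ and is the identity on $\a$. Since it lies
in $\Ad_K$, it commutes with $\phi$ and $I_0$, and therefore with $J$. It
remains to note that
$$\vv_j=\{X\in\s\ :\ \sigma_kX=X\ \text{ for }k<j,\quad \sigma_jX=-X\}.$$

(c) As $Z_0$ centralizes $\k$, for every $X\in\s$ one has
$[Z_0,JX]=I_0\phi(JX)=-\phi(X)$. Therefore
$$B(Z_0,[JX,X])=B([Z_0,JX],X)=-\Vert X\Vert^2.$$
Since $[JE^j,E^j]=E^j$, the choice $X=E^j$ gives
$B(Z_0,E^j)=-\Vert E^j\Vert^2$. For $X\in\vv_j$ the bracket $[JX,X]$ is a
multiple of $E^j$ by (a) and (b), and the above identity determines the
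coefficient.
\end{proof}

\begin{remark}\label{SLICES} {\bf (complex slices).}
Let $\s'=\n'\oplus\a'$, with $\n'\subset\n$ and $\a'\subset\a$, be a $J$-stable
subalgebra of $\s$. Then $S'=\exp\n'\exp\a'$ is a closed subgroup of $S$. For
$a\in A$, the closed submanifold $aS'\cdot eK$ of $G/K$ has $J$-stable tangent
spaces $s_*\s'$, where $s\in aS'$. Hence it is a complex submanifold. We will
apply this to
$$\s_0:=J\a\oplus\a\qquad\text{and}\qquad
\s_j:=(\vv_j\oplus\R E^j)\oplus\R A_j\quad(1\le j\le r),$$
the latter being $J$-stable subalgebras by Lemma \ref{BLOCKS}. The corresponding
groups are denoted by $S_0$ and $S_j$.
\end{remark}

For a smooth real function $f$ on a complex manifold, put $d^cf:=df\circ J$. The
\emph{Levi form} of $f$ is $h_f(\xi):=-dd^cf(\xi,J\xi)$. It is compatible with
restriction to complex submanifolds, and $f$ is plurisubharmonic if and only if
$h_f\ge0$. We need three classical theorems.

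\begin{itemize}
\item[(B)] (Bochner; \cite{Hor90}, Thm.\,2.5.10.) A Stein tube domain in $\C^r$
has convex base.
\item[(L)] (E.\,E.\,Levi; \cite{Ran86}, Ch.\,II, \S2.) Let $U$ be a Stein open
subset of a complex manifold. Assume that $U=\{\rho<0\}$ near $p\in\partial U$,
where $\rho$ is smooth and $d\rho_p\neq0$. Then $h_\rho(\xi)\ge0$ for every
tangent vector $\xi$ at $p$ with $d\rho(\xi)=d\rho(J\xi)=0$. (Intersecting $U$
with a coordinate ball reduces this to the usual statement in Euclidean space.)
\item[(O)] (Oka, Bremermann, Norguet; \cite{Hor90}, Sect.\,2.6 and
Thm.\,4.2.8.) A domain in $\C^m$ is Stein if and only if it has a continuous
plurisubharmonic exhaustion function.
\end{itemize}

\section{The Levi form of the $N$-invariant coordinates on $G/K$}

This section contains the only computation needed for the theorem. For $n\in N$
and $a=\exp H\in A$, define
\begin{equation}\label{Y}
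y_j(naK):=e^{2e_j(H)},\qquad q(naK):=n.
\end{equation}
By the Iwasawa decomposition, $(q,\y)\colon G/K\to N\times(\R^{>0})^r$ is a
diffeomorphism. Regard $\varepsilon_j$ as a left-invariant $1$-form on $N$.

\begin{prop}\label{LEVI}
For $j=1,\dots,r$ one has
\begin{equation}\label{DC}
d^cy_j=q^*\varepsilon_j.
\end{equation}
Consequently, for $s\in S$ and $X\in\s$,
\begin{equation}\label{H}
h_{y_j}(s_*X)=-\,y_j(sK)\,\frac{\Vert X_j\Vert^2}{\Vert E^j\Vert^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $s=na$ and write $y_j$ for $y_j(sK)$, so that
$\varepsilon_j\circ\Ad_a=y_j\,\varepsilon_j$. The vector $s_*X$ is the velocity
at $t=0$ of the curve
$$na\exp(tX_\n)\exp(tX_\a)K=n\exp(t\Ad_aX_\n)\cdot a\exp(tX_\a)K.$$
Hence
\begin{equation}\label{DIFF}
dy_j(s_*X)=2y_j\,e_j(X_\a),\qquad q_*(s_*X)=n_*\Ad_aX_\n.
\end{equation}
Since $J$ preserves each $\vv_k$ and $JE^k=\frac12A_k$, one has
$(JX)_\a=\frac12\sum_k\varepsilon_k(X_\n)A_k$. Thus
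$$d^cy_j(s_*X)=dy_j(s_*JX)=y_j\,\varepsilon_j(X_\n)
=\varepsilon_j(\Ad_aX_\n)=(q^*\varepsilon_j)(s_*X),$$
which is (\ref{DC}). The Maurer--Cartan equation on $N$ says that
$d\varepsilon_j(U,V)=-\varepsilon_j([U,V])$ for $U,V\in\n$. Together with
(\ref{DIFF}) and Lemma \ref{BLOCKS}\,(a),\,(b), it gives
$$h_{y_j}(s_*X)=\varepsilon_j\big([\Ad_aX_\n,\Ad_a(JX)_\n]\big)
=y_j\,\varepsilon_j([X_j,JX_j]).$$
Now (\ref{H}) follows from Lemma \ref{BLOCKS}\,(c).
\end{proof}

\begin{cor}\label{AFFINE}
Let $\ell(\w)=\lambda\cdot\w+c$ be an affine function on $\R^r$ such that
$\lambda\cdot\bv\ge0$ for all $\bv\in C$. Then $-\ell\circ\y$ is
plurisubharmonic on $G/K$.
\end{cor}

\begin{proof}
If $\vv_j\ne0$, then $\lambda_j\ge0$ by (\ref{CONE}) and $h_{y_j}\le0$ by
(\ref{H}). If $\vv_j=0$, then $h_{y_j}=0$. So $-\sum_j\lambda_jh_{y_j}\ge0$.
\end{proof}

\section{$N$-invariant Stein domains in $G/K$}

We first identify the tube domain associated to an invariant domain, and then
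prove the theorem. Let $\HH$ be the upper half-plane. By Remark \ref{SLICES},
$P:=S_0\cdot eK$ is a closed complex submanifold of $G/K$. Its points are
$\exp(\sum_jx_jE^j)\,aK$, with $x_j\in\R$ and $a\in A$.

\begin{prop}\label{TUBE}
The map $(x_1+iy_1,\dots,x_r+iy_r)\colon P\to\HH^r$ is a biholomorphism. If $D$
is an $N$-invariant domain with base $\Omega$, it maps $D\cap P$ onto
$\R^r+i\Omega$.
\end{prop}

\begin{proof}
The map is a diffeomorphism with imaginary part $\y$. As $J\a$ is abelian,
$q^*\varepsilon_j$ restricts to $dx_j$ on $P$. So (\ref{DC}) becomes
$dy_j\circ J=dx_j$, the Cauchy--Riemann equation for $x_j+iy_j$.
\end{proof}

\begin{theorem}\label{MAIN}
Let $G/K$ be an irreducible Hermitian symmetric space of the non-compact type.
An $N$-invariant domain $D=\y^{-1}(\Omega)$ in $G/K$ is Stein if and only if its
base $\Omega$ is convex and $C$-invariant.
\end{theorem}

\begin{proof}
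{\bf Necessity.} Let $D$ be Stein. Then its closed complex submanifold
$D\cap P\cong\R^r+i\Omega$ is Stein, and $\Omega$ is convex by (B).

Fix $\w\in\Omega$ and an index $j$ with $\vv_j\ne0$. We claim that the open
interval $T:=\{t\in\R:\w+t\bu_j\in\Omega\}$ is unbounded above. Suppose instead
that $\tau:=\sup T$ is finite, and let $p=aK$, with $a\in A$, be the point such
that $\y(p)=\w+\tau\bu_j$. The set $M:=aS_j\cdot eK$ is a closed complex
submanifold of $G/K$ through $p$, so $D\cap M$ is Stein.

On $M$ the functions $y_k$ with $k\neq j$ are constant. Hence, near $p$, the
open subset $D\cap M$ of $M$ is given by
$$\rho:=y_j-y_j(p)<0.$$
By (\ref{DIFF}), one has $d\rho(a_*A_j)=2y_j(p)\ne0$. Take a non-zero
$X\in\vv_j$. The vector $\xi=a_*X$ is tangent to $M$, and
$d\rho(\xi)=d\rho(J\xi)=0$ because $X$ and $JX$ lie in $\n$. However,
$h_\rho(\xi)<0$ by (\ref{H}). This contradicts (L) and proves the claim.

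So $\Omega+t\bu_j\subset\Omega$ whenever $t\ge0$ and $\vv_j\neq0$. By
(\ref{CONE}), it follows that
\begin{equation}\label{CLOSED}
\Omega+\overline C\subset\Omega.
\end{equation}

\smallskip\noindent
{\bf Sufficiency.} Let $\Omega$ be convex and $C$-invariant, and let $\delta$ be
the distance from the non-empty closed set $\R^r\setminus\Omega$. Since $\Omega$
has a supporting hyperplane at every boundary point, on $\Omega$ one has
$$\delta=\inf\ell,$$
where $\ell(\w)=\lambda\cdot\w+c$ runs over the affine functions which have
$|\lambda|=1$ and are positive on $\Omega$. Such a function is positive on the
half-line $\{\w+t\bv:t>0\}$ for all $\w\in\Omega$ and $\bv\in C$, so
$\lambda\cdot\bv\ge0$. By Corollary \ref{AFFINE}, the continuous negative
function
$$-\delta\circ\y=\sup\,(-\ell\circ\y)$$
is plurisubharmonic on $D$. So is $1/(\delta\circ\y)$, because $t\mapsto-1/t$ is
convex and increasing for $t<0$.

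Being a bounded convex domain, $G/K$ has a continuous plurisubharmonic
exhaustion function $\psi\ge0$. Then
$$\psi+\frac1{\delta\circ\y}$$
is continuous and plurisubharmonic on $D$. For $b>0$, the set where it is at
most $b$ lies in the compact subset $\{\psi\le b\}\cap\{\delta\circ\y\ge1/b\}$
of $D$. Hence $D$ is Stein by (O).
\end{proof}

\section{$N$-invariant psh functions and convex functions}

The same argument applies to functions, again without regularization. The
following is the correspondence of \cite{GeIa22}, Thm.\,5.5\,(iii).

\begin{cor}\label{PSH}
Let $D$ be a Stein $N$-invariant domain with base $\Omega$, and let
$\widehat f\colon\Omega\to\R$. Then $f:=\widehat f\circ\y$ is plurisubharmonic
on $D$ if and only if $\widehat f$ is convex and
$\widehat f(\w+\bv)\le\widehat f(\w)$ for all $\w\in\Omega$ and
$\bv\in\overline C$.
\end{cor}

\begin{proof}
Assume that $\widehat f$ has these two properties. If $\ell$ is an affine
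function supporting $\widehat f$ at $\w$, then
$\ell(\w+\bv)\le\widehat f(\w+\bv)\le\ell(\w)$ for $\bv\in C$. So
$\ell\circ\y$ is plurisubharmonic by Corollary \ref{AFFINE}. The function $f$ is
continuous and is the supremum of these functions, hence it is plurisubharmonic.

Conversely, let $f$ be plurisubharmonic. A real-valued, $\R^r$-invariant
plurisubharmonic function on a convex tube is a convex function of the imaginary
part (\cite{Gun90}). So $\widehat f$ is convex by Proposition \ref{TUBE}, and in
particular it is continuous. For $b>\widehat f(\w)$, the set $\{f<b\}$ is an
$N$-invariant domain. It is Stein by (O), since adding $1/(b-f)$ to a continuous
plurisubharmonic exhaustion of $D$ gives one of $\{f<b\}$. By (\ref{CLOSED}),
its base contains $\w+\overline C$. Now let $b$ decrease to $\widehat f(\w)$.
\end{proof}

\end{document}
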